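\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\textup{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title[Discrete anomaly matching conditions]
{Elliptic hypergeometric integrals and\\ discrete 't Hooft anomaly matching conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the derivation of 't Hooft anomaly matching from superconformal
indices to discrete symmetries. For even $R$-charges and any compact abelian
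flavor group, the ratio of the kernels of two indices satisfies three-term modular
relations of all levels if and only if all anomalies, local and global, match.
From the equality of the integrals alone we derive the matching of $\Z_n$-anomalies
up to torsion of explicitly bounded order, independent of $n$.
An example shows that this torsion does occur.
\end{abstract}

\maketitle

\section{Superconformal index}

Dolan and Osborn \cite{DO} identified the superconformal indices (SCIs) of $4d$
$\mathcal N=1$ gauge theories \cite{KMMR,Rom} with elliptic hypergeometric
integrals \cite{S1}. Seiberg duality \cite{Seiberg} then becomes an integral
transformation, proved by Rains \cite{Rains}. Spiridonov and Vartanov \cite{SV}
showed that an $SL(3,\Z)$-modular relation for the ratio of the kernels of two
SCIs amounts to the matching of all anomalies of continuous currents.
The same modular phase governs the factorization of indices into blocks
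\cite{NP,Gadde,JLLL}, and continuous anomalies also control the Cardy limit \cite{DK}
and the Casimir energy \cite{BBK}. Gadde \cite{Gadde} interprets the phase as an
anomaly of Dai--Freed type, but expresses it through the anomaly polynomial.

Discrete symmetries have anomalies of their own \cite{IR}. Their matching is an
independent test of duality, which some proposed dualities fail \cite{CM}.
In precise form it is an equality of $\eta$-invariants \cite{Hsieh,GM,Wan}.
The modular relation of \cite{SV} does not see these conditions and, as far as we know,
they have not been derived from SCIs.

We write $e(x)=e^{2\pi\ii x}$, $(a;q)_\infty=\prod_{k\ge0}(1-aq^k)$ and
$$
\Gamma(z)=\Gamma(z;p,q)=\prod_{i,k\ge0}\frac{1-z^{-1}p^{i+1}q^{k+1}}{1-zp^iq^k},
\qquad \Gamma(z)\Gamma(pq/z)=1 .
$$
Take a theory with a compact connected gauge group of rank $r$ and Weyl group
$\mathcal W$. Let $F$ be a compact abelian flavor group, possibly disconnected, with
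character group $B$. We describe the theory by a list of fields $j$ with gauge weights
$\rho_j\in\Z^r$, $R$-charges $R_j$ and flavor charges $\beta_j\in B$.
There is one entry for each weight of each chiral multiplet. There is also one entry with
$R_j=2$, $\beta_j=0$ for each root and for each of the $r$ Cartan generators.
The fermion of the entry $j$ has $R$-charge $f_j=R_j-1$. For $g\in F$ the index is
\begin{equation}\label{index}
I(p,q;g)=\frac1{|\mathcal W|}\int_{\mathbb T^r}\prod_j
\Gamma\big((pq)^{R_j/2}z^{\rho_j}g^{\beta_j}\big)\prod_{i=1}^r\frac{dz_i}{2\pi\ii z_i},
\end{equation}
where each Cartan factor $\Gamma(pq)$ is read as $\kappa=(p;p)_\infty(q;q)_\infty$.

Our purpose is to determine what the kernel and the integral \eqref{index}
know about discrete anomalies.
\begin{enumerate}
\item The relation of \cite{SV} is the case $n=1$ of a relation of level $n$.
For even $R$-charges, the relations of all levels are equivalent to the matching of
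\emph{all} anomalies, including the global ones, and we describe all their
solutions (Theorem \ref{T1}).
\item Suppose only that two integrals are equal, with no assumption on the ratio of
their kernels. Then the differences of their $\Z_n$-anomalies are annihilated by an explicit
integer which does not depend on $n$ (Theorem \ref{T2}).
\item This integer cannot be omitted: for every prime $n\geq5$ there are
theories with equal indices and different $\Z_n^3$-anomalies.
\end{enumerate}

\section{The three-term relation of level $n$}

For $|p|>1$ put $\Gamma(z;p,q)=1/\Gamma(z/p;1/p,q)$, and similarly for $|q|>1$.
In all cases
\begin{equation}\label{logG}
\log\Gamma(z;p,q)=\sum_{j\ne0}\frac{z^j}{j(1-p^j)(1-q^j)}
\end{equation}
in the annulus of convergence. Let $\omega_1,\omega_2,\omega_3\in\C^*$ have non-real
ratios. Let $l_1,l_2,l_3$ be prime to $n$, with inverses $\bar l_k$ modulo $n$.
For $(u,s)\in\C\times\Z_n$ and $\{i,j,k\}=\{1,2,3\}$ define
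$$
E_k(u,s)=e\Big(\frac{u/\omega_k-\bar l_ks}{n}\Big),\qquad
\Gamma_k(u,s)=\Gamma\big(E_k(u,s);E_k(\omega_i,l_i),E_k(\omega_j,l_j)\big).
$$
We also need the Bernoulli polynomial and the Dedekind sum
$$
B_{3,3}(u)=\frac{y^3-\frac y4\sum\omega_k^2}{\omega_1\omega_2\omega_3},\quad
y=u-\tfrac12\sum\omega_k,\qquad
\xi_l(s)=\frac1n\sum_{\zeta^n=1,\ \zeta\ne1}\frac{\zeta^s}{\prod_k(1-\zeta^{l_k})}.
$$

\begin{lemma}\label{L1}
$\Gamma_1(u,s)\Gamma_2(u,s)\Gamma_3(u,s)=e\big(\xi_l(s)-B_{3,3}(u)/6n\big)$.
\end{lemma}

For $n=1$ this is the relation of Felder and Varchenko \cite{FV}. Relations for
general rational cones are known \cite{FHRZ,TW,Morain}; we include a proof to fix
the constant term.

\begin{proof}
Let $u=\sum\theta_k\omega_k$ with $0<\theta_k<1$. The function
$$
\frac1{nt}\sum_{\zeta^n=1}\frac{\zeta^se^{ut}}{\prod_k(1-\zeta^{l_k}e^{\omega_kt})}
$$
decays exponentially in all directions of the $t$-plane, away from its poles.
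Hence its residues add up to zero. The $k$-th factor of the denominator vanishes for
$t=2\pi\ii j/n\omega_k$ and $\zeta=e(-\bar l_kj/n)$. For $j\neq 0$ the residue is
$-1/2\pi\ii$ times the $j$-th term of the series \eqref{logG} for $\Gamma_k$.
At $t=0$ the term $\zeta=1$ has residue $-B_{3,3}(u)/6n$, and the other terms give
$\xi_l(s)$. Analytic continuation in $u$ completes the proof.
\end{proof}

\section{Modularity of kernels and global anomalies}

{\bf Anomalies.}
In this section all $R$-charges are even integers. In SQCD, for instance, this is achieved by
mixing $U(1)_R$ with a flavor symmetry. A field then has a charge
$\alpha=\frac R2w+\beta$ in the group $A=\Z w\oplus B$. To an element
$D=\sum_j\epsilon_jX^{\alpha_j}$ of the group ring $\Z[A]$ we attach the term
$$
\Delta_D(y;p,q)=\prod_j\Gamma(y^{\alpha_j};p,q)^{\epsilon_j},\qquad
y\in\Hom(A,\C^*),\quad y^w=pq .
$$
The ratio of two kernels has this form, with the maximal tori of both gauge groups
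included in $F$.

Such fermions are defined on Spin$^c$ manifolds with an $F$-bundle. A field of charge $\alpha$ is a
spinor with values in the line bundle of charge $\alpha-w/2$, where $w$ corresponds to the
determinant bundle. The \emph{local} anomalies of $D$ vanish if
\begin{equation}\label{local}
\sum_j\epsilon_j(\alpha_j-w/2)^3=0,\qquad \sum_j\epsilon_j(\alpha_j-w/2)=0
\end{equation}
as polynomials on $\Hom(A,\C)$. These are the six equations of \cite{SV}.
Let $\xi(\alpha)=\frac12(\eta+\dim\ker)$ be the invariant of the Dirac operator of charge
$\alpha$ on a closed five-manifold. \emph{All} anomalies of $D$ vanish if, besides \eqref{local},
$\sum\epsilon_j\xi(\alpha_j)\in\Z$ on every such manifold.

Consider the lens space $S^5/\Z_n$ with weights $l_k$ and the Spin$^c$ structure induced
from $\C^3$. A flat background is a homomorphism $\chi:A\to\Z_n$ with $\chi(w)=\sum l_k$.
Up to an overall sign fixed by the orientation, one has $\xi(\alpha)=\xi_l(\chi(\alpha))$
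\cite{APS,Gilkey}.

{\bf The modularity condition.}
We say that $\Delta_D$ is \emph{modular of level $n$} if
\begin{equation}\label{leveln}
\prod_j\Big[(\Gamma_1\Gamma_2\Gamma_3)\big(u(\alpha_j),\chi(\alpha_j)\big)\Big]^{\epsilon_j}=1
\end{equation}
for all $\omega$ and $l$, and all homomorphisms $u:A\to\C$, $\chi:A\to\Z_n$ with
$u(w)=\sum\omega_k$, $\chi(w)=\sum l_k$. Since $E_k(\omega_k,l_k)=1$, the product of
the two bases of $\Gamma_k$ is $E_k(u(w),\chi(w))$. Thus \eqref{leveln} says that the
product of three values of the same term $\Delta_D$ equals one. Each bracket is
an entire function of its first argument, so Cartan factors need no separate treatment.
For $n=1$ this is the modularity relation of \cite{SV}, in which the torsion of $B$
is invisible.

Let $\fa\subset\Z[A]$ and $\fb\subset\Z[B]$ be the augmentation ideals, and put
$\overline{X^\alpha}=X^{-\alpha}$. Define the subgroup
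$$
\fJ=\fa^4+\{Y+X^w\overline Y:\ Y\in\Z[A]\}.
$$
The second summand consists of massive pairs, which cancel by the reflection formula.
The first is spanned by products $X^{\alpha}\prod_{i=1}^4(1-X^{\alpha_i})$.
After reflections, the term attached to such a product is
\begin{equation}\label{sixteen}
\Gamma(b)\,\frac{\prod_{1\le i<k\le5}\Gamma(bx_ix_k)}{\prod_{i=1}^5\Gamma(bx_i)},
\qquad b^2x_1\cdots x_5=pq .
\end{equation}
Up to normalization, this is the value of the elliptic beta integral \cite{S1} with parameters
$t_i=\sqrt b\,x_i$, $t_6=1/\sqrt b$, divided by the residue of its kernel at $z=\sqrt b$.
The corresponding duality was used by Razamat and Tong \cite{RT} to gap
particular anomaly-free sets of fermions.

\begin{theorem}\label{T1}
For every compact abelian $F$ and every $D\in\Z[A]$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\Delta_D$ is modular of all levels $n\ge1$.
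\item[(ii)] All anomalies of $D$, local and global, vanish.
\item[(iii)] $D\in\fJ$. That is, the reflection formula reduces $\Delta_D$ to a product of terms
\eqref{sixteen} and their inverses, with monomial parameters.
\end{enumerate}
In \textup{(i)} it suffices to take $l_k=\pm1$.
\end{theorem}

For cyclic groups, the role of lens spaces and of the fourth power of the augmentation ideal is
familiar \cite{Gilkey,Hsieh}. We shall use an elementary fact about the ring
$\Z[\Z_n]=\Z[x]/(x^n-1)$: for $i\ge1$,
\begin{equation}\label{cyc}
(1-x)^iP\in(1-x)^{i+1}\Z[\Z_n]\iff n\mid P(1).
\end{equation}
Indeed, the annihilator of $(1-x)^i$ consists of the integer multiples of $1+x+\dots+x^{n-1}$.
The passage from cyclic to arbitrary groups is provided by the next statement.

\begin{lemma}\label{L2}
Suppose that every homomorphism $B\to\Z_n$, $n\geq1$, maps $P\in\Z[B]$ into
$(1-x)^4\Z[\Z_n]$. Then $P\in\fb^4$.
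\end{lemma}

\begin{proof}
All congruences are modulo $\fb^4$. For $\beta\in B$ and $b=X^\beta-1$ we have
\begin{equation}\label{binom}
X^{K\beta}-1\equiv Kb+\tbinom K2b^2+\tbinom K3b^3 .
\end{equation}
So, for $6\mid K$, the kernel of the map from $\Z[B]/\fb^4$ to the same quotient for $B/KB$
consists of multiples of $K/6$. As $\Z[B]/\fb^4$ is finitely generated, we may
assume $B$ finite. Let it have independent generators $g_i$ of orders
$n_1\mid n_2\mid\cdots$, and put $b_i=X^{g_i}-1$.

The ring $\Z[B]$ is the direct sum, over sets $S$ of generators, of the tensor products of the
augmentation ideals of $\langle g_i\rangle$, $i\in S$. The projections are integer
combinations of endomorphisms of $B$, so they preserve the hypothesis. We may therefore assume that
$P$ lies in one summand, and relabel so that $S=\{1,\dots,|S|\}$. The cases $|S|\le1$ and
$|S|\ge4$ are immediate. By \eqref{binom}, $n_1$ kills every cubic monomial containing $b_1$.
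If $|S|=3$, then $P\equiv kb_1b_2b_3$, and the map $g_1,g_2,g_3\mapsto1\in\Z_{n_1}$ gives
$n_1\mid k$ by \eqref{cyc}.

Let $|S|=2$ and $P\equiv k_0b_1b_2+k_1b_1^2b_2+k_2b_1b_2^2$. The map
$g_1,g_2\mapsto1\in\Z_{n_1}$ gives $n_1\mid k_0$, so by \eqref{binom} we can take $k_0=0$.
The maps $g_1\mapsto1$, $g_2\mapsto\pm1$ then give $n_1\mid k_2\pm k_1$.
Hence either $P\equiv0$, or $n_1$ is even and $P\equiv\frac{n_1}2(b_1^2b_2+b_1b_2^2)$.
If $n_2/n_1$ is odd, we compute $n_2b_1b_2$ from \eqref{binom} in two ways and get
$\frac{n_1}2b_1^2b_2\equiv\frac{n_1}2b_1b_2^2$. So $P\equiv0$. If $n_2/n_1$ is even, the map
$g_1\mapsto2$, $g_2\mapsto1$ to $\Z_{2n_1}$ sends $P$ to $3n_1(x-1)^3$ modulo $(x-1)^4$.
By \eqref{cyc} this contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(iii)$\Rightarrow$(ii). Each generator of $\fJ$ is the image of the same expression for a
free group $B$, so we may assume that $F$ is a torus. The summands in \eqref{local} have degree
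at most three in $\alpha$ and are odd under $\alpha\mapsto w-\alpha$. Hence \eqref{local} holds.
The groups $\Omega_k^{{\rm Spin}^c}$ vanish for $k=1,3,5$ \cite{Stong}, and the classifying
space of a torus has only even cells. So every closed Spin$^c$ five-manifold with an $F$-bundle bounds.
The Atiyah--Patodi--Singer theorem \cite{APS} now shows that $\sum\epsilon_j\xi(\alpha_j)$ is an
index, hence an integer.

(ii)$\Rightarrow$(i). Apply Lemma \ref{L1}. The Bernoulli polynomials cancel by \eqref{local}.
The Dedekind sums add up to an integer, because they are the $\xi$-invariants of a lens space.

(i)$\Rightarrow$(iii). Put $T=X^w-2+X^{-w}\in\fa^2$. Modulo $\fa^4$ the ring $\Z[A]$ is spanned
over $\Z[B]$ by $1,T,X^w,X^wT$. Modulo $\fJ$ we have $X^wY\equiv-\overline Y$.
Since $\overline T=T$ and $\Z[B]/\fb^2=\Z\oplus B$, it follows that
\begin{equation}\label{normal}
D\equiv c_0+D_0+T(c_1+X^\beta-1)\pmod\fJ,\qquad c_0,c_1\in\Z,\ D_0\in\fb,\ \beta\in B .
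\end{equation}
Elements of $\fJ$ satisfy (i), so we may replace $D$ by the right-hand side.

At level one, $\sum\epsilon_jB_{3,3}(u(\alpha_j))$ must be constant. As in \cite{SV} this gives
\eqref{local}, because $\sum\omega_k$, $\sum\omega_k^2$ and $\omega_1\omega_2\omega_3$ are
algebraically independent. In particular, $\sum\epsilon_jf_j=-c_0$ and
$\sum\epsilon_jf_j^3=-c_0-24c_1$ vanish, so $c_0=c_1=0$. The relation of level $n$ now reads
\begin{equation}\label{lens}
\sum_j\epsilon_j\xi_l(\chi(\alpha_j))\in\Z .
\end{equation}
Let $\psi:B\to\Z_k$ be any homomorphism.

First take $n=12k^2$, $l=(1,1,-1)$ and $\chi=12k\psi$ on $B$. Summing the identity
$$
\frac1n\sum_{\zeta\ne1}\frac{\zeta^i}{|1-\zeta|^2}=\frac{n^2-1}{12n}-\frac{i(n-i)}{2n},
\qquad 0\le i\le n,
$$
over $0\le i<s\le n$, we find
$$
\xi_l(0)-\xi_l(s)=\frac{sn}{12}-\frac{s(s-1)}4+\frac{s^2(2s-3)}{12n}.
$$
This is an integer when $12k\mid s$, so $D_0$ contributes an integer to \eqref{lens}.
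For a polynomial $P\in\Z[x]$ one has $\frac1n\sum_{\zeta\ne1}P(\zeta)\equiv-P(1)/n\pmod\Z$.
Since $T$ becomes $-|1-\zeta|^2$, the term $T(X^\beta-1)$ contributes
$$
\frac1n\sum_{\zeta\ne1}\frac{1-\zeta^{\chi(\beta)}}{1-\zeta}\equiv-\frac{\psi(\beta)}k\pmod\Z .
$$
Hence $\psi(\beta)=0$ for all $\psi$, and $\beta=0$.

Next take $n=k$ and $\chi=\psi$ on $B$, and let $P\in\Z[\Z_n]$ be the image of $D_0$.
The choices $l=(1,1,1)$, $(1,1,-1)$, $(1,-1,-1)$ show that
$$
\frac1n\sum_{\zeta\ne1}\frac{H(\zeta)P(\zeta)}{(1-\zeta)^3}\in\Z
$$
for every $H\in\Z[x]$ of degree at most two. If $P=(1-x)^iP_i$ with $1\le i\le3$, the choice
$H=(1-x)^{3-i}$ gives $n\mid P_i(1)$. By \eqref{cyc} and induction, $P$ is divisible by $(1-x)^4$.
Lemma \ref{L2} gives $D_0\in\fb^4$, so $D\in\fJ$.
\end{proof}

As an illustration, take $\Delta=\Gamma(gx)^k/\Gamma(x)^k$, where $x$ is a continuous fugacity and $g^3=1$.
This term is modular of level one for every $k$. For $n=3$ and $l=(1,1,1)$ one has
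$\xi_l(1)-\xi_l(0)=-1/9$, so modularity of level three requires $9\mid k$.
This is also sufficient for all levels, since $9(1-g)$ is divisible by $(1-g)^4$ in $\Z[\Z_3]$.

\section{Bethe sums and modular orbits of the index}

We now turn from kernels to integrals, and drop the assumption of even $R$-charges.
Let $g^n=1$ and $g^{\beta_j}=e(s_j/n)$ with $0\le s_j<n$. We call a theory
\emph{admissible} if the $\rho_j$ span $\R^r$, the chiral multiplets have $0<R_j<2$
with a common denominator $L$, and there are no anomalies involving gauge currents:
\begin{equation}\label{gauge}
\begin{gathered}
\sum\rho_j^{\otimes3}=0,\quad \sum f_j\rho_j^{\otimes2}=0,\quad
\sum f_j^2\rho_j=0,\quad \sum\rho_j=0,\\
\sum s_j\rho_j^{\otimes2}\equiv0,\quad \sum s_j^2\rho_j\equiv0,\quad
L\sum s_jf_j\rho_j\equiv0\pmod n .
\end{gathered}
\end{equation}
We measure the size of the theory by
\begin{equation}\label{N}
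N=5^r\sum_{j_1,\dots,j_r}|\rho_{j_1}^1\cdots\rho_{j_r}^r|\,
\det(\rho_{j_1},\dots,\rho_{j_r})^2,
\end{equation}
with $N=1$ for $r=0$. This number depends only on the gauge weights.

{\bf Two specializations.}
For $\Im\tau>0$, $h=e(\tau)$ and $z=e(x)$ put
$$
G(x;\tau)=\Gamma(hz;h,h)=\prod_{k\ge1}\Big(\frac{1-h^k/z}{1-h^kz}\Big)^k .
$$
Then $G(x)G(-x)=1$, and $G$ has order $k$ at the points of $k\tau+\Z$.
For $p=q=h$ the index equals
\begin{equation}\label{cI}
\cI(\tau;g)=\frac{(h;h)_\infty^{2r}}{|\mathcal W|}\int_{[0,1]^r}
{\prod_j}'\,G(\rho_j\cdot u+f_j\tau+\sigma_j;\tau)\,d^ru,\qquad \sigma_j=\frac{s_j}n,
\end{equation}
where the prime omits the Cartan entries. Next let $p=e(\tau/2)$ and $q=h$. Then
$\Gamma(z;p,q)=\Gamma(z;q,q)\Gamma(pz;q,q)$ and $\kappa=(h;h)_\infty^2G(\tau/2;\tau)$.
So the index again has the form \eqref{cI}, for the \emph{doubled list} in which every entry,
Cartan entries included, is replaced by two entries with
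\begin{equation}\label{double}
f_j^\pm=\tfrac34f_j\pm\tfrac14 .
\end{equation}
Both lists satisfy \eqref{gauge} with $4L$ in place of $L$, and have $-1<f_j\le1$.
In the rest of this section $\cI$ denotes either specialization. Unless stated otherwise, sums over $j$ run
over the corresponding list, including the Cartan entries.

{\bf Modular transformations.}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$ put
$m=c\tau+d$ and $\tau'=(a\tau+b)/m$. Let
$\vartheta(x)=\vartheta(x;\tau)=e(\tau/12-x/2)(z;h)_\infty(h/z;h)_\infty$.
The next formula is a form of the transformation law of the fibering operators of \cite{CKW}.

\begin{lemma}\label{L3}
For fixed $\tau$ there are meromorphic functions $\Phi_1,\Phi_2$, of orders $k_1$ and $-k_2$ at
$k_1\tau+k_2\in\Z\tau+\Z$ and with no other zeros or poles, with the following property.
For all $\gamma\equiv1\pmod{12}$ with $c\ne0$, and all $k\in\Z$,
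\begin{gather*}
G\Big(\frac xm+k\tau';\tau'\Big)=(-1)^{k(k+1)/2}e\big(\varphi(x,k)\big)\,
\Phi_1(x)^d\,\Phi_2(x)^c\,\vartheta(x)^k,\\
\varphi(x,k)=\frac{x/m+k\tau'}{12}+\frac{(k-cx)^3}{6cm}-\frac{ak^3}{6c}.
\end{gather*}
\end{lemma}

\begin{proof}
For any $\gamma$ put $\Phi_\gamma(x)=e\big((2c^2x^3-x)/12m\big)G(x/m;\tau')$.
This is a ratio of entire functions of order at most three. It has order $dk_1-ck_2$ at $k_1\tau+k_2$,
and satisfies $\Phi_\gamma(x)\Phi_\gamma(-x)=1$, $\Phi_\gamma(0)=1$.
In terms of the Eisenstein series $E_2$, the product for $G$ gives
$$
\frac{\log G(x;\tau)}{2\pi\ii}=\frac{1-E_2(\tau)}{12}\,x-\frac{\pi\ii}{36}E_2'(\tau)x^3+O(x^5).
$$
Using $E_2(\tau')=m^2E_2(\tau)+6cm/\pi\ii$ we obtain
$$
\frac{\log\Phi_\gamma(x)}{2\pi\ii}=-\Big(mE_2+\frac{6c}{\pi\ii}\Big)\frac x{12}
-\frac{\pi\ii}{36}(mE_2'+2cE_2)x^3+O(x^5).
$$
The divisor and both coefficients are linear in $(c,d)$. By Hadamard's theorem
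$\Phi_\gamma=\Phi_1^d\Phi_2^c$, where $\Phi_1$ and $\Phi_2$ correspond to $(c,d)=(0,1)$ and $(1,0)$.
This settles $k=0$. The general case follows from
$$
G(y+k\tau';\tau')=(-1)^{k(k+1)/2}e\Big(\frac{k\tau'}{12}-\frac{k^2y}2-\frac{k^3\tau'}6\Big)
\vartheta(y;\tau')^kG(y;\tau'),
$$
together with $\tau'=a/c-1/cm$ and the law $\vartheta(x/m;\tau')=e(cx^2/2m)\vartheta(x;\tau)$,
valid for $\gamma\equiv1\pmod{12}$.
\end{proof}

{\bf The Bethe sum.}
The following formula is due to Closset, Kim and Willett \cite{CKW} and to Benini and Milan \cite{BM}.
We need it for generic abelian data with possibly multiple roots, and prove it in this form
by Gaussian localization.

\begin{lemma}\label{L4}
Let $\Delta(u)=\prod_jG(\rho_j\cdot u+\mu_j;\tau)$, where the $\rho_j\in\Z^r\setminus\{0\}$ span $\R^r$
and the numbers $f_j=\Im\mu_j/\Im\tau$ satisfy $0<|f_j|<1$. Suppose that the hyperplanes
$\rho_j\cdot u+\mu_j\in\Z+\Z\tau$ meet only when their $\rho_j$ are linearly independent.
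Suppose also that the functions $Q_i(u)=\Delta(u+\tau e_i)/\Delta(u)$ descend to
$\mathcal X=(\C/(\Z+\Z\tau))^r$. Let $\mathcal X^\circ\subset\mathcal X$ be the complement of the hyperplanes.
Then the equations $Q_1=\dots=Q_r=1$ have finitely many solutions $u_*$ in $\mathcal X^\circ$, and
$$
\int_{[0,1]^r}\Delta\,d^ru=(-2\pi\ii)^r\sum_{u_*}\Res_{u_*}
\frac{\Delta\,d^ru}{\log Q_1\cdots\log Q_r},
$$
where $\Res$ is the Grothendieck residue.
\end{lemma}

\begin{proof}
Put $v=\Im u/\Im\tau$ and $\Lambda=(\log|Q_i|)_{i=1}^r$. Near any point of $\mathcal X$, let
$z_j$ be the linear equations of the hyperplanes through it. They are part of a coordinate system, and
$\Lambda=\sum\rho_j\log|z_j|+\text{smooth}$. So $\Lambda:\mathcal X^\circ\to\R^r$ is proper, and every
negative power of $|z_j|$ is $O(e^{C|\Lambda|})$. The solution set is therefore compact.
On each of its components $\rho_j\cdot u$ omits a point of the elliptic curve, and so is constant.
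Hence the set is finite. The order of $\Delta$ along $z_j=0$ is $\rho_j\cdot v+f_j$, so
\begin{equation}\label{bound}
|\Delta|e^{-v\cdot\Lambda}\asymp\prod_j|z_j|^{f_j},
\end{equation}
and the left-hand side is a function on $\mathcal X^\circ$.

Let $\mathcal Y$ be the preimage of $\mathcal X^\circ$ in $(\C/\Z)^r$, oriented by $d^r\Re u\wedge d^rv$.
For $t>0$, and for $\tilde v$ equal to $v$ plus a smooth $\R^r$-valued function on $\mathcal X$, put
$$
K=\int_{\mathcal Y}\Delta\,d^ru\wedge(2\pi t)^{-r/2}e^{-|\tilde v+t\Lambda|^2/2t}
\bigwedge_id(\tilde v_i+t\Lambda_i).
$$
The second factor is the pull-back of a fixed Gaussian form on $\R^r$ by $(\tilde v+t\Lambda)/\sqrt t$.
Since $\Delta\,d^ru$ is closed, the variation of the integrand with $t$ or $\tilde v$ is exact.
By \eqref{bound}, all the forms involved are $O(e^{-c|v|^2-c|\Lambda|^2})$ with some $c>0$, locally uniformly in $t$.
The map $(v,\Lambda)$ is proper on $\mathcal Y$. So Stokes' theorem shows that $K$ depends on neither $t$ nor $\tilde v$.

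Take $\tilde v=v$ and $t\to0$. A strip $|v|\le\delta$ meets no hyperplane, and its contribution
tends to $\int_{[0,1]^r}\Delta\,d^ru$. Only the antiholomorphic part of the last wedge product matters, and
each $d\bar z_j/\bar z_j$ occurs in it at most once. So outside the strip the integrand is at most
$Ct^{-r/2}e^{-|v|^2/2t}\prod|z_j|^{f_j-1}$. This is integrable because $f_j>-1$, and its integral tends to zero.

Now choose $\tilde v$ constant near each $u_*$. The shift $u\to u+k\tau$, $k\in\Z^r$, multiplies
$\Delta$ by $Q^k$ and adds $k$ to $\tilde v$. Poisson summation over $k$ gives
$$
K=\int_{\mathcal X^\circ}\sum_W\Delta\,e^{-\tilde v\cdot W-t|W|^2/2}\,d^ru\wedge
\bigwedge_id(\tilde v_i+t\Lambda_i),
$$
where $W$ runs over all values of $(\log Q_1,\dots,\log Q_r)$. Let $t\to\infty$.
By \eqref{bound}, the terms with $|W|\ge\delta$ contribute $O(e^{-\delta^2t/4})$.
Near $u_*$ the map $u\mapsto W$ is finite. The trace of $\Delta e^{-\tilde v\cdot W}d^ru$ under this map
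is $S(W)d^rW$, with $S$ holomorphic and $S(0)$ equal to the residue in the statement
\cite[Ch.~5]{GH}. The contribution of $u_*$ is therefore
$(t/2)^r\int S(W)e^{-t|W|^2/2}d^rW\wedge d^r\overline W$, which tends to $(-2\pi\ii)^rS(0)$.
\end{proof}

{\bf A linear recurrence for the index.}
An \emph{exponential polynomial of order} $N$ is a sequence $\sum_\lambda P_\lambda(\nu)\lambda^\nu$,
with frequencies $\lambda\ne0$ and polynomials $P_\lambda$ such that $\sum(\deg P_\lambda+1)\le N$.

Let $n$ be a power of a prime $\ell$, or $n=1$. Let $M$ be a common multiple of $1440L^2$ and $N!$,
and fix $c\in\{Mn,2Mn,3Mn\}$. Call $\nu\ge0$ \emph{allowed} if $d=1+M\nu$ is prime to $c$, that is, to $n$.
For allowed $\nu$ choose any $\gamma\equiv1\pmod M$ with lower row $(c,d)$, and put
\begin{equation}\label{phase}
k_j=f_j(1-d)+c\sigma_j\in4\Z,\qquad
\varphi_\nu=\sum_j\Big[\frac{f_j\tau'+a\sigma_j}{12}+\frac{f_j^3(1-m)^3}{6cm}-\frac{ak_j^3}{6c}\Big].
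\end{equation}

\begin{proposition}
For an admissible theory and fixed $\tau$ there is an exponential polynomial $Z$ of order $N$
such that $\cI(\tau';g^a)=e(\varphi_\nu)Z(\nu)$ for all large allowed $\nu$.
\end{proposition}

\begin{proof}
Put $x_j=\rho_j\cdot u+f_j\tau+\sigma_j$. Since $1/m=a-c\tau'$ and $\tau/m=d\tau'-b$,
$$
x_j/m+k_j\tau'=\rho_j\cdot u/m+f_j\tau'+a\sigma_j-bf_j,\qquad bf_j\in12\Z .
$$
So the integrand of $\cI(\tau';g^a)$, in the variable $u/m$, is $\prod_j'G(x_j/m+k_j\tau';\tau')$.
Also $k_j-cx_j=f_j(1-m)-c\rho_j\cdot u$. By \eqref{gauge}, the sum $\sum_j\varphi(x_j,k_j)$ is thus
independent of $u$, and equals $\varphi_\nu$ modulo $\Z$.

\emph{Deformation.} For each $j$ with $\rho_j\neq0$ choose $\ve_j>0$. Replace the $j$-th factor by the product of
five factors, in which $x_j$ becomes $x_j-\lambda\ve_j\tau$ and $k_j$ is unchanged.
The factors with $\lambda=1,2,6$ have exponent $+1$, and those with $\lambda=4,5$ have exponent $-1$.
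The triples $\{1,2,6\}$ and $\{0,4,5\}$ have equal sums and equal sums of squares. So this
replacement does not change sums of polynomials of degree at most two in $x_j$. It changes
$\varphi_\nu$ to $\varphi_{\nu,\ve}=\varphi_\nu+6c^2\tau^3\sum\ve_j^3/m$.

For generic $\ve$ the new hyperplanes meet only when their weights are independent, since a minimal
dependent set can meet only on a countable union of hyperplanes in $\ve$-space.
The new factors have $f=\pm(f_j-\lambda d\ve_j)$, so $0<|f|<1$ for fixed $\nu$ and small $\ve$.
The deformed integral tends to $\cI(\tau';g^a)$ as $\ve\to0$. This is clear for the factors with $|f_j|<1$.
For $f_j=1$, near a zero of the original factor on the contour, the five factors behave as
$$
\frac{(y-\ve')(y-2\ve')(y-6\ve')}{(y-4\ve')(y-5\ve')},\qquad y\in\R,\quad \ve'=\ve_j(d\tau'-b).
$$
This is bounded, because $\ve'$ has a fixed non-real direction, and dominated convergence applies.

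\emph{The Bethe equations do not depend on $\nu$.} The shift of $u/m$ by $\tau'e_i$ replaces $k_j$ by
$k_j+\rho_j^i$. By Lemma \ref{L3} and \eqref{gauge},
$$
Q_i=(-1)^{\sum\rho_j^i(\rho_j^i+1)/2}\,
e\Big(-\frac a{2c}\sum_j\rho_j^ik_j^2-\frac a2\sum_j(\rho_j^i)^2\sigma_j\Big)
\prod_{j,\lambda}\vartheta(x_j-\lambda\ve_j\tau)^{\pm\rho_j^i}.
$$
Here $\sum\rho_j^ik_j^2/2c=(1-d)\sum\rho_j^if_j\sigma_j+\frac c2\sum\rho_j^i\sigma_j^2$
and $\sum(\rho_j^i)^2\sigma_j$ are integers by \eqref{gauge}, and $a$ is odd.
So the prefactor is a sign independent of $\nu$. The theta product is periodic in $u$ under
$\Z+\Z\tau=m(\Z+\Z\tau')$. Indeed, $\sum\rho_j^i\rho_j^{i'}x_j$ is an integer,
$\sum\rho_j^i(\rho_j^{i'})^2=0$, and consequently $\sum\rho_j^i\rho_j^{i'}$ is even.

\emph{The number of roots.} Let $H_j$ be the class in $\mathcal X$ of a fiber of $u\mapsto\rho_j\cdot u$.
The zero divisor of $Q_i-1$ is numerically equivalent to $\frac52\sum_j|\rho_j^i|H_j$, and
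$H_{j_1}\cdots H_{j_r}=\det(\rho_{j_1},\dots,\rho_{j_r})^2$. Isolated intersections persist under
small generic translations of the divisors. So the number of roots $u_*$, with multiplicity,
is at most the intersection number. This is $N$ for the doubled list and $N/2^r$ for the original one.

\emph{The recurrence.} By Lemma \ref{L4}, the deformed integral is $|\mathcal W|^{-1}$ times
$(-2\pi\ii(h';h')_\infty^2/m)^r$ times a sum of residues in $u$, where $h'=e(\tau')$.
The number $2\pi\ii(h';h')_\infty^2/m$ is the derivative of $G(x/m+(1-d)\tau';\tau')$ at $x=\tau$.
By Lemma \ref{L3} it equals
$$
e\big(\varphi(\tau,1-d)\big)\,\Phi_1'(\tau)^d\,\Phi_2(\tau)^c\,\vartheta'(\tau)^{1-d},
$$
which supplies the Cartan terms of $\varphi_\nu$. Apply Lemma \ref{L3} to the other factors as well.
Since $d$ and the $k_j$ are affine functions of $\nu$, the deformed integral equals
$e(\varphi_{\nu,\ve})Z_\ve(\nu)$, where
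$$
Z_\ve(\nu)=\sum_{u_*}\Res_{u_*}\frac{U(u)V(u)^\nu\,d^ru}{\log Q_1\cdots\log Q_r}.
$$
The functions $U$ and $V$ are holomorphic near fixed lifts of the $u_*$ and independent of $\nu$.
If $u_*$ has multiplicity $\mu$, then $(V-V(u_*))^\mu$ lies in the ideal generated by the $\log Q_i$.
Hence $Z_\ve$ satisfies a nontrivial recurrence $\sum_{i=0}^N\pi_i(\ve)Z_\ve(\nu+i)=0$ for all $\nu\geq0$.

Normalize so that $\max|\pi_i|=1$. Let $\ve\to0$ along a sequence on which the $\pi_i$ converge
and $|\pi_{i_0}|=1$ for a fixed $i_0$. We know that $Z_\ve(\nu)$ converges for allowed $\nu$.
If $n=1$ or $\ell\mid M$, all $\nu$ are allowed. Otherwise $\ell>N$, and any $N+1$ consecutive integers contain
at most one value that is not allowed. Placing this value at position $i_0$ of the recurrence shows that
$Z_\ve$ converges there too, for $\nu\geq N$. The limit satisfies a nontrivial recurrence of order at most $N$.
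So for large $\nu$ it is an exponential polynomial of order $N$.
\end{proof}

\section{Equality of indices and discrete anomalies}

For two theories, let $\delta$ denote the value of a sum over the fields of the first theory
minus its value for the second.

\begin{theorem}\label{T2}
Take two admissible theories with a symmetry $g$, $g^n=1$. Let $L$ be a common denominator of their
$R$-charges and $N_1,N_2$ the numbers \eqref{N}, and put
$$
M=2L^2\,(6N_1N_2)!\,.
$$
Suppose that $I_1(p,q;g^k)=I_2(p,q;g^k)$ for all $k$ on the two curves $q=p$ and $q=p^2$.
Then $\delta\sum f_j=\delta\sum f_j^3=0$, and
\begin{equation}\label{match}
M^9\,\delta\sum s_j^3,\quad M^9\,\delta\sum s_j^2f_j,\quad
M^9\,\delta\sum s_jf_j^2,\quad M^9\,\delta\sum s_j\ \in\ n\Z .
\end{equation}
In particular, the $\Z_n^3$, $\Z_n^2U(1)_R$, $\Z_nU(1)_R^2$ and $\Z_n$-gravitational anomalies match
modulo $n$ whenever $n$ is prime to $M$.
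\end{theorem}

The idea is that a mismatch multiplies one exponential polynomial by a phase which spreads its frequencies.
Part (b) of the next lemma is an uncertainty principle in the spirit of \cite{DS}.

\begin{lemma}\label{L5}
Let $U$ and $V$ be exponential polynomials of orders $N_1$ and $N_2$.
\begin{enumerate}
\item[(a)] If $V(\nu)=e\big(\theta/(\nu+\nu_0)\big)U(\nu)\ne0$ for all large $\nu$, where
$\theta,\nu_0\in\C$, then $\theta=0$.
\item[(b)] Let $(6N_1N_2)!$ divide $M$, and let $\theta\in\Q$ have denominator $\ell^k$, with $\ell$ prime.
Suppose that $V(\nu)=e(\theta\bar d)U(\nu)\ne0$ for all large $\nu$ such that $d=1+M\nu$ is prime to $\ell$,
where $d\bar d\equiv1\pmod{\ell^k}$. Then $\ell^k\mid M^7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $U=\sum P_\lambda\lambda^\nu$ and $V=\sum P'_\lambda\lambda^\nu$. The functions
$P'_\lambda-e(\theta/(\nu+\nu_0))P_\lambda$ are meromorphic at infinity. If one of them were nonzero,
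the terms of fastest growth would give a nonzero trigonometric sum tending to zero, which is impossible.
So $e(\theta/(\nu+\nu_0))$ is a rational function, and $\theta=0$.

(b) Let $K=\ell^k>1$. Suppose first that $\ell\nmid M$, so that $\ell>6N_1N_2$.
Group the frequencies modulo $K$-th roots of unity and write
$U=\sum_{\lambda,i}\nu^i\lambda^\nu U_{\lambda,i}(\nu)$ with $K$-periodic $U_{\lambda,i}$, and likewise for $V$.
The sequences $\nu^i\lambda^\nu$ are linearly independent on each residue class modulo $K$, so
the hypothesis holds for each pair $U_{\lambda,i},V_{\lambda,i}$. We thus obtain functions $U_0,V_0$
of $d\in\Z_K$, with at most $N_1$ and $N_2$ Fourier modes, such that $V_0=e(\theta\bar d)U_0$ on $\Z_K^\times$
and
$$
S=\frac1K\sum_{d\in\Z_K^\times}|U_0|^2=\frac1K\sum_{d\in\Z_K^\times}|V_0|^2>0 .
$$
Let $\|\cdot\|$ be the normalized $L^2$-norm on $\Z_K$. Pointwise $|U_0|^2\le N_1\|U_0\|^2$, so
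$S\ge(1-N_1/\ell)\|U_0\|^2$. Similarly $S\ge(1-N_2/\ell)\|V_0\|^2$.
On the other hand, the bound of Weil and Sali\'e \cite{Weil,Salie} states that
$$
\Big|\sum_{d\in\Z_K^\times}e(\theta\bar d+id/K)\Big|\le2\sqrt K,\qquad i\in\Z,
$$
for odd $\ell$. Expanding $U_0$ and $V_0$ in Fourier series, we get
$$
S=\frac1K\sum_{d\in\Z_K^\times}e(\theta\bar d)U_0\overline{V_0}\le
2\sqrt{N_1N_2/K}\,\|U_0\|\,\|V_0\| .
$$
Thus $(1-N_1/\ell)(1-N_2/\ell)\le4N_1N_2/\ell$. This gives $\ell\le6N_1N_2$, a contradiction.

Now let $\ell^\mu$, $\mu\ge1$, be the exact power of $\ell$ in $M$. Put $\mu'=\max(\mu,\lceil k/3\rceil)$
and $M'=M\ell^{\mu'-\mu}$, and restrict to $d=1+M'y$. Then $\bar d\equiv1-M'y+M'^2y^2\pmod K$.
So, as sequences in $y$, we have $V(y)=e(\alpha y^2)U_1(y)$, where $\alpha=\theta M'^2$ and $U_1$ is a nonzero exponential
polynomial of order $N_1$. The shifts of $V$ span a space of dimension at most $N_2$.
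Hence so do the exponential polynomials $e(2\alpha iy)U_1(y+i)$, $i\ge0$. Each of them has at most $N_1$
frequencies, so together they have at most $N_1N_2$. Therefore $2\alpha$ has order at most $N_1N_2$ in $\Q/\Z$.
The order of $\alpha$ then divides $M$, which gives $k-2\mu'\le\mu$. If $\mu'=\mu$, then $k\le3\mu$.
Otherwise $\mu'\le(k+2)/3$, and $k\le3\mu+4\le7\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\ell^e$ is the exact power of $\ell$ in $n$, the element $g^{n/\ell^e}$ has charges $s_j$ modulo $\ell^e$.
So we may assume that $n$ is a power of $\ell$. The functions $\cI(\tau;g^a)$ are holomorphic in $\tau$ and tend to $1$
as $\Im\tau\to\infty$. We can therefore fix $\tau$ so that none of them vanishes on its $SL(2,\Z)$-orbit.
For either specialization, the Proposition gives
\begin{equation}\label{compare}
Z_2(\nu)=e(\delta\varphi_\nu)Z_1(\nu)\ne0
\end{equation}
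for all large allowed $\nu$.

\emph{The $R$-anomalies.} Apply \eqref{compare} to the identity element, with $n=1$, $c=M$, $a=1$, $b=My$ and
$d=1+M^2y$. We have $\tau'=1/c-1/cm$, and the terms of \eqref{phase} quadratic or cubic in $y$ are integers. Hence
$$
\varphi_\nu\equiv\frac{\sum(2f_j^3-f_j)}{12cm}+(\text{an affine function of }y)\pmod\Z .
$$
Lemma \ref{L5}(a) gives $\delta\sum(2f_j^3-f_j)=0$. By \eqref{double}, the same conclusion for the doubled list
reads $\delta\sum(27f_j^3-15f_j)=0$ in terms of the original one. So $\delta\sum f_j=\delta\sum f_j^3=0$,
and this then holds for both lists.

\emph{The discrete anomalies.} For either list put $\delta_0=\delta\sum\sigma_j$ and
$\delta_i=\delta\sum\sigma_j^if_j^{3-i}$, $i=1,2,3$. What remains of \eqref{phase} is
$$
\delta\varphi_\nu=a\Big[\frac{\delta_0}{12}-\frac{(1-d)^2\delta_1}2-\frac{(1-d)c\,\delta_2}2-\frac{c^2\delta_3}6\Big].
$$
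Now $a(1-d)=a-1-bc$ and $a(1-d)^2=a-2+d+bc(d-2)$. The terms containing $bc$ contribute integers,
because $M\mid b$ and $Mn\mid c$. Hence, modulo $\Z$ and up to an affine function of $\nu$,
$$
\delta\varphi_\nu\equiv a\,\theta(c),\qquad
\theta(c)=\frac{\delta_0}{12}-\frac{\delta_1}2-\frac{c\,\delta_2}2-\frac{c^2\delta_3}6 .
$$
The denominator of $\theta(c)$ divides $Mn$. Write $\theta(c)=\theta'+\theta_\ell$, where the denominator of $\theta'$
is prime to $\ell$ and that of $\theta_\ell$ is a power of $\ell$. Since $a\equiv1\pmod M$, the factor $e(a\theta')$ is constant.
Since $ad\equiv1\pmod{Mn}$, we have $e(a\theta_\ell)=e(\bar d\theta_\ell)$.
Lemma \ref{L5}(b), applied to \eqref{compare}, gives $M^7\theta(c)\in\Z$.

Take finite differences over $c=Mn,2Mn,3Mn$. For the original list we obtain
$$
M^9\,\delta\sum s_j^3\in3n\Z,\qquad M^8\,\delta\sum s_j^2f_j\in n\Z,\qquad
M^7\,\delta\sum s_j(1-6f_j^2)\in12n\Z .
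$$
By \eqref{double}, the last relation for the doubled list reads $M^7\delta\sum s_j(5-27f_j^2)\in48n\Z$.
These two relations give $M^7\delta\sum s_jf_j^2\in4n\Z$ and $M^7\delta\sum s_j\in12n\Z$, which proves \eqref{match}.
\end{proof}

The two theorems combine as follows. Take two theories with even $R$-charges and the same flavor group $F$.
Let $D\in\Z[A]$ be the difference of their spectra, with the gauge weights forgotten. To define the indices one shifts
$R_j$ to $R_j+\lambda(\beta_j)$ with $\lambda\in\Hom(B,\Q)$. The inequalities $0<R<2$ are open, so we can take
$\lambda$ with values in $\Z[\frac12]$.

\begin{corollary}
Suppose that the shifted theories are admissible and have equal indices for every $g\in F$ of finite order.
Then $D$ has finite order in $\Z[A]/\fJ$. Every prime dividing this order is at most $6N_1N_2$ and divides the
number of components of $F$. If there is no such prime, then all local and global anomalies match, and $\Delta_D$ is modular of all levels.
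\end{corollary}

\begin{proof}
Let $\ell>6N_1N_2$ and $n=\ell^e$. Since $L$ is a power of two, $n$ is prime to $M$.
Every $s\in\Hom(B,\Z_n)$ is the charge of some $g\in F$, and $\lambda$ modulo $n$ is one such $s$.
By polarization in $s$, the relations of Theorem \ref{T2} therefore hold modulo $n$ for the unshifted charges $f_j$ as well.
These six sums vanish on $\fJ$, so we may evaluate them on \eqref{normal}.
As $n$ is arbitrarily large, we get $c_0=c_1=0$.

The term $T(X^\beta-1)$ contributes only to $\sum sf^2$, where it gives $8s(\beta)$. It follows that $s(\beta)=0$, and that
the image $\sum_iP_ix^i$ of $D_0$ in $\Z[\Z_n]$ has $\sum_iP_ii^k\equiv0\pmod n$ for $k=1,2,3$.
The $k$-th moment of $(1-x)^kP$ is $(-1)^kk!P(1)$. So by \eqref{cyc} this image is divisible by $(1-x)^4$.
Lemma \ref{L2} for $B/nB$, together with \eqref{binom}, shows that $D_0$ is divisible by $n$ in $\Z[B]/\fb^4$.
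Also $\beta\in nB$. Both groups are finitely generated and $n$ is any power of any such $\ell$.
So $D_0$ and $\beta$ have finite orders, not divisible by any $\ell>6N_1N_2$.

Finally, $\Z[B]/\fb^4$ is free when $B$ is free. By \eqref{binom}, $k^3$ kills $X^{\beta'}-1$ in it when $k\beta'=0$.
So the torsion of both groups involves only primes dividing the order of the torsion subgroup of $B$.
That order is the number of components of $F$. The last claim follows from Theorem \ref{T1}.
\end{proof}

{\bf The torsion cannot be removed.}
Let $n\ge5$ be prime. Take the gauge group $U(1)$ and two chiral multiplets with $R=1$ and gauge charges $(n,-n)$.
Give them $\Z_n$-charges $(1,0)$ in the first theory and $(2,-1)$ in the second. Both theories are admissible.
Their kernels are
$$
\kappa\,\Gamma(\sqrt{pq}\,z^ng)\,\Gamma(\sqrt{pq}\,z^{-n}),\qquad
\kappa\,\Gamma(\sqrt{pq}\,z^ng^2)\,\Gamma(\sqrt{pq}\,z^{-n}g^{-1}).
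$$
The substitution $z\to g^{1/n}z$ shows that the indices are equal for all $p$, $q$ and $g$.
Yet $\sum s_j^3$ equals $1$ in the first theory and $7$ in the second. Adding a massive pair of gauge charges
$\pm1$ makes the gauge group act faithfully and changes neither fact.

The mechanism is a change of the symmetry fractionalization class \cite{DGHK}. Cs\'aki and Murayama \cite{CM} already noted
that fractional charges can spoil the cubic matching condition. In this example $N_1=N_2=10n^3$.
So any bound on the exceptional primes must grow at least like a power of $N_1N_2$.

\section{Conclusion}

The modular relation of Spiridonov and Vartanov is the first member of a family indexed by five-dimensional lens spaces.
For even $R$-charges this family is equivalent to the complete set of anomaly matching conditions of any
compact abelian flavor group, and all its solutions are built from one residue of the elliptic beta integral.
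The integrals know less than their kernels: they determine discrete anomalies only up to torsion.
The order of this torsion is bounded in terms of the gauge weights and the denominator of the $R$-charges.

Three limitations should be stated. First, the bound in Theorem \ref{T2} is large, because \eqref{N} counts
the vacua of an abelian deformation. We expect that the number of physical Bethe vacua is enough, but have not proved it.
Second, Theorem \ref{T1} assumes even $R$-charges. When the symmetry requires a genuine spin structure,
lens spaces of even order are not available, and other five-manifolds would be needed.
Third, for a non-abelian flavor group our results apply only to its abelian subgroups.
The kernel cannot do better in general: a flavor $SU(2)$ doublet with $R=1$ has kernel $1$,
but carries the Witten anomaly.

We finish with a question. The example above leaves $\sum s_j$ unchanged, and physical arguments \cite{CM}
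require this anomaly to match regardless of fractional charges. Does the equality of two SCIs force the
$\Z_n$-gravitational anomalies to match for every $n$?

\end{document}
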